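\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{nota}{Notation}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title{Projective normality of general hyperk\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
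General polarized hyperk\"ahler manifolds of dimension $2n$, square $q$
and divisibility one are studied. Those of $K3^{[n]}$ type are shown to
be projectively normal for $q\ge 4n$, with ideal generated by quadrics
for $q\ge 4n+4$. Those of generalized Kummer type are projectively
normal for $q\ge 2n$. In both series a bound linear in $n$ is
necessary.
\end{abstract}

\maketitle

\section*{Introduction}

Much is known about the equations of $K3$ surfaces, and little about
those of their higher dimensional relatives. By Saint-Donat \cite{sd},
a general polarized $K3$ surface is projectively normal if its degree
is at least $4$, and its ideal is generated by quadrics if the degree
is at least $8$. The corresponding problem for hyperk\"ahler manifolds
has remained open, see the introduction of \cite{rrs}. In this paper we
prove a theorem of this kind in every dimension.

Base point freeness and very ampleness of a general polarization are
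studied in \cite{deb}, \cite{var} and \cite{pil}. Mukherjee and
Raychaudhury \cite{mr} prove projective normality for the $2n$-th and
higher powers of an ample, globally generated line bundle in dimension
$2n$. For primitive polarizations, R\'ios Ortiz, Rojas and Song
\cite{rrs} prove it for general fourfolds of $K3^{[2]}$ type with
square $4$ or $6$. Agostini and Park \cite{ap} show that the Hilbert
scheme of points on a surface is projectively normal in the Pl\"ucker
embedding given by a sufficiently ample line bundle, and syzygies of
Hilbert squares are treated in \cite{ys}. Such results apply when the
square is large enough for the given dimension. We determine, up to a
constant factor, how large it has to be.

Let $(X,H)$ be a general polarized hyperk\"ahler manifold of dimension
$2n$, where $H$ has square $q$ and divisibility one. If $X$ is of
$K3^{[n]}$ type, then $H$ is projectively normal for $q\ge 4n$, and the
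ideal of $X$ is generated by quadrics for $q\ge 4n+4$
(Theorem~\ref{mainK3}). For $n=1$ these are Saint-Donat's bounds. If
$X$ is of generalized Kummer type, then $H$ is projectively normal for
$q\ge 2n$ (Theorem~\ref{mainKum}).

The proofs are by degeneration. In Section~\ref{carpetsec} we compute
with the symmetric product of a $K3$ carpet, and in
Section~\ref{kumsec} with invariant theta functions as an abelian
surface degenerates. In both cases the limit ring is graded by the
lattice points in the cone over a simplex, and generation in degree one
becomes an interpolation problem on a curve. The results are carried
over to hyperk\"ahler manifolds in Section~\ref{defsec}.

The last section shows that projective normality fails for $q\le n+1$
in the first series, and for $q\le(1-\varepsilon)n$ and $n$ large in
the second. Our bounds are therefore asymptotically within factors $4$
and $2$ of the truth. We do not find the exact thresholds, and we do
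not treat higher divisibility or quadrics in the Kummer case.

The ground field is $\CC$ and $n\ge2$. The symmetric group is $\fS_n$,
and $\ee(x)=\exp(2\pi i x)$.

\section{Preliminaries}

\subsection{Polarized hyperk\"ahler manifolds}\label{hk}
General references are \cite{bea}, \cite{huy} and \cite{deb}. A
polarization on a hyperk\"ahler manifold $X$ is a primitive ample line
bundle $H$. Its \emph{square} $q(H)=2d$ is taken with respect to the
Beauville--Bogomolov form, and its \emph{divisibility} is the positive
generator of $q(H,H^2(X,\ZZ))$.

We say that $X$ is of \emph{$K3^{[n]}$ type} if it is a deformation of
the Hilbert scheme $S^{[n]}$ of a $K3$ surface, and of
\emph{$\mathrm{Kum}_n$ type} if it is a deformation of the generalized
Kummer variety $K_n(A)\subset A^{[n+1]}$ of an abelian surface. In the
two cases
\begin{equation}\label{rr}
h^0(X,H^k)=\binom{k^2d+n+1}{n}\quad\text{and}\quad
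h^0(X,H^k)=(n+1)\binom{k^2d+n}{n}\qquad(k\ge1).
\end{equation}
For each type and each $d\ge1$, the moduli space of pairs $(X,H)$ with
square $2d$ and divisibility one is nonempty and irreducible
(\cite{apo}, \cite{ono}). The word \emph{general} refers to a dense
Zariski open subset of it.

\subsection{Generators and relations}\label{np}
Let $R=\bigoplus_{k\ge0}R_k$ be a commutative graded algebra with
$R_0=\CC$ and finite dimensional pieces. We say that $R$ has property
$N_0$ if it is generated by $R_1$, and $N_1$ if in addition its ideal
of relations is generated by quadrics. Consider the complexes
\begin{equation}\label{kos}
\textstyle\bigwedge^2R_1\otimes R_{k-1}\longrightarrow R_1\otimes R_k
\longrightarrow R_{k+1}\longrightarrow0 .
\end{equation}
Property $N_0$ means exactness at $R_{k+1}$ for all $k\ge1$, and $N_1$
also requires exactness at $R_1\otimes R_k$ for all $k\ge2$
(\cite{gre}). Each of these countably many conditions is open in a
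family where the pieces involved form vector bundles. They also pass
from the associated graded algebra of a multiplicative filtration to
$R$ itself.

Write $R(X,H)=\bigoplus_k H^0(X,H^k)$. If $H$ is ample and $R(X,H)$ has
$N_0$, then $H$ is very ample and we call it \emph{projectively
normal}. If $H$ is very ample on a hyperk\"ahler manifold of dimension
$2n$, then $\OO_X$ is $(2n+1)$-regular by Kodaira vanishing, so
\eqref{kos} is exact for $k\ge2n+2$. As very ampleness is an open
condition, $N_0$ and $N_1$ are Zariski open conditions on the moduli
spaces above.

\subsection{$K3$ carpets}\label{carpets}
Let $W_{\alpha,\beta}$ be the image in $\CC[x,y]/(x-y)^2$ of the
polynomials of degree at most $\alpha$ in $x$ and at most $\beta$ in
$y$. If $\alpha,\beta\ge1$ it has dimension $2(\alpha+\beta)$ and
equals $H^0(F,\OO_F(\alpha,\beta))$, where $F\subset\PP^1\times\PP^1$
is twice the diagonal.

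For $a,b\ge2$ the \emph{$K3$ carpet} $X(a,b)\subset\PP^{a+b+1}$ is a
double structure on the rational normal scroll of type $(a,b)$. By
\cite[Theorem 3.2]{es} its saturated ideal is generated by the
equations of the two rational normal curves with coordinates $X_i=x^i$
and $Y_j=y^j$, together with the forms
$X_{i+2}Y_j-2X_{i+1}Y_{j+1}+X_iY_{j+2}$. Its homogeneous coordinate
ring is therefore the algebra $R(a,b)$ with
\begin{equation}\label{carpetring}
R(a,b)_k=\bigoplus_{j=0}^kW_{(k-j)a,\,jb}.
\end{equation}
This space has dimension $(a+b)k^2+2$ for $k\ge1$.

\begin{theorem}[{\cite[Theorem 3.5]{gp}, \cite[Section 2]{muk}}]
\label{smoothing}
If $|a-b|\le1$, then $X(a,b)$ is a flat limit in $\PP^{a+b+1}$ of
smooth $K3$ surfaces embedded by primitive line bundles of degree
$2(a+b)$.
\end{theorem}

The smoothing is due to Gallego and Purnaprajna, and primitivity is
verified in the second reference. For the use of carpets in the study
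of syzygies of curves and $K3$ surfaces see \cite{be}, \cite{es} and
\cite{rs}.

\subsection{Theta functions in one variable}\label{theta}
We refer to \cite{bl} for theta functions. Fix $\sigma$ in the upper
half plane and put $\theta(x)=\sum_{l\in\ZZ}\ee(\sigma l^2/2+lx)$. Let
$T_M(\rho)$ be the $M$-dimensional space of entire functions with
\[
s(x+1)=s(x),\qquad s(x+\sigma)=\ee\bigl(-M(\sigma/2+x)-\rho\bigr)s(x).
\]
Its elements are the scalar multiples of the products
$\prod_{t=1}^M\theta(x+r_t)$ with $\sum r_t=\rho$. A nonzero element
has exactly $M$ zeros on $\CC/(\ZZ+\ZZ\sigma)$, counted with
multiplicity, and their sum is determined by $\rho$. The substitution
$x\mapsto x+y$ takes $T_M(\rho)$ to $T_M(\rho+My)$.

\subsection{Interpolation on a simplex}
Let $C(M,\beta)$ be the set of $c\in\ZZ_{\ge0}^M$ with
$\sum c_t=\beta$. The following fact is classical.

\begin{lemma}\label{simplex}
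A polynomial function of degree at most $\beta$ on the hyperplane
$\sum c_t=\beta$ which vanishes on $C(M,\beta)$ is zero.
\end{lemma}
\begin{proof}
For $m\in C(M,\beta)$ the polynomial $\prod_t\binom{c_t}{m_t}$ has
degree $\beta$, equals $1$ at $m$ and vanishes on the rest of
$C(M,\beta)$. Hence restriction to $C(M,\beta)$ is surjective, and both
spaces have dimension $\binom{\beta+M-1}{\beta}$.
\end{proof}

\section{Overview}\label{overview}

Let $(S,L)$ be a primitively polarized $K3$ surface with $L^2=2d$. The
line bundle $L^{\boxtimes n}$ descends to the symmetric product
$S^n/\fS_n$. Let $H_0$ be its pullback to $S^{[n]}$. For a graded
algebra $R$ put
\[
R^{(n)}=\bigoplus_k\,(R_k^{\otimes n})^{\fS_n}.
\]
The Hilbert--Chow morphism is birational with normal target, so
\begin{equation}\label{ringK3}
R(S^{[n]},H_0)=R(S,L)^{(n)}.
\end{equation}

In the same way, a line bundle $L$ of type $(1,d)$ on an abelian
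surface $A$ gives a line bundle $H_0$ on $K_n(A)$. If
$Z\subset A^{n+1}$ is the kernel of the sum map, then $K_n(A)$ resolves
the singular Kummer variety $Z/\fS_{n+1}$, and
\begin{equation}\label{ringKum}
R(K_n(A),H_0)=R\bigl(Z,L^{\boxtimes(n+1)}|_Z\bigr)^{\fS_{n+1}}.
\end{equation}

In both cases $H_0$ is nef and big. The second cohomology of the
surface is a unimodular orthogonal summand of the Beauville--Bogomolov
lattice, and $H_0$ corresponds to the primitive class $L$. Thus $H_0$
has square $2d$ and divisibility one. We will see in
Section~\ref{defsec} that it suffices to prove $N_0$ or $N_1$ for one
ring of the form \eqref{ringK3} or \eqref{ringKum}.

The following description of the problem is familiar from the
Foulkes--Howe map, which is the case of a polynomial ring (see
\cite{bri}). The space $(V^{\otimes n})^{\fS_n}$ is spanned by the
tensors $v^{\otimes n}$, and its dual is the space of forms of degree
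$n$ on $V$. Hence $R^{(n)}$ has $N_0$ exactly when, for every $k$, no
nonzero form of degree $n$ on $R_k$ vanishes on all products
$v_1\cdots v_k$ with $v_t\in R_1$. After degeneration the factors
become polynomials or theta functions in one variable, and such a form
becomes a function of their roots. We will show that it vanishes by
moving the roots and counting zeros.

\section{The symmetric product of a carpet}\label{carpetsec}

In this section $R=R(a,b)$ with $a,b\ge n$.

\subsection{The algebras $\cG$ and $\cP$}
By \eqref{carpetring}, $R_k^{\otimes n}$ is the direct sum of the
spaces
\[
R_{k,\lambda}=\bigotimes_{i=1}^nW_{(k-\lambda_i)a,\,\lambda_ib},
\qquad\lambda\in\{0,\dots,k\}^n .
\]
We use variables $x_i,y_i$ for the $i$-th factor. The lexicographic
order on the $\lambda$ defines a multiplicative filtration of
$R^{(n)}$. The leading component of a symmetric tensor has weakly
decreasing $\lambda$ and is invariant under the stabilizer
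$\fS_\lambda$. Conversely, every such element is the leading component
of its orbit sum. The associated graded algebra of $R^{(n)}$ is
therefore
\[
\cG=\bigoplus_{k\ge\lambda_1\ge\dots\ge\lambda_n\ge0}\cG_{k,\lambda},
\qquad\cG_{k,\lambda}=R_{k,\lambda}^{\fS_\lambda},
\]
with the multiplication of $R^{\otimes n}$.

\begin{nota}
For such a pair $(k,\lambda)$ put $p_j=\#\{i:\lambda_i\ge j\}$, so that
$n=p_0\ge p_1\ge\dots\ge p_{k+1}=0$. \emph{Block $j$} is the set of $i$
with $\lambda_i=j$. It is the interval $p_{j+1}<i\le p_j$ and has
$\nu_j=p_j-p_{j+1}$ elements. Let $\Lambda(p,\beta)$ be the space of
symmetric polynomials in $p$ variables with degree at most $\beta$ in
each variable. If $\PP^p$ is viewed as the space of effective divisors
of degree $p$ on $\PP^1$, then
$\Lambda(p,\beta)=H^0(\PP^p,\OO(\beta))$.
\end{nota}

Define a second algebra $\cP=\bigoplus\cP_{k,\lambda}$, with the same
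index set, by
\[
\cP_{k,\lambda}=\bigotimes_{j=0}^k
\Lambda(\nu_j,(k-j)a)\otimes\Lambda(\nu_j,jb).
\]
Here the two factors with index $j$ are written in the $x_i$ and in the
$y_i$ of block $j$, and the product is that of polynomials. Reduction
modulo all $(x_i-y_i)^2$ gives a homomorphism $\cP\to\cG$. On
$\cP_{k,\lambda}$ it is the tensor product, over the blocks, of maps
\[
\pi^m_{\alpha,\beta}\colon\Lambda(m,\alpha)\otimes\Lambda(m,\beta)
\longrightarrow(W_{\alpha,\beta}^{\otimes m})^{\fS_m}.
\]
For the blocks $0$ and $k$ one of $\alpha,\beta$ is zero, and the map
is an isomorphism.

\subsection{Flags of divisors}
We begin with $\cP$. It will be useful to allow unequal degrees.

\begin{lemma}\label{flags}
Let $n\ge p_1\ge\dots\ge p_k\ge p_{k+1}=0$, let $\nu_t=p_t-p_{t+1}$,
and let $b_t\ge n-\nu_t$ for $1\le t\le k$. Consider the multiplication
map
\[
\bigotimes_{t=1}^k\Lambda(p_t,b_t)\longrightarrow
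\bigotimes_{t=1}^k\Lambda(\nu_t,b_1+\dots+b_t),
\]
where the $t$-th factor has the variables $y_i$ with $i\le p_t$ on the
left, and those with $p_{t+1}<i\le p_t$ on the right. This map is
surjective. Its kernel is spanned by the kernels of the multiplications
of two consecutive factors, tensored with the remaining factors.
\end{lemma}
\begin{proof}
Let $V_p$ be the space of binary forms of degree $p$. For $2\le t\le k$
multiplication of forms defines a bundle $\cU_t$ on $\PP^{p_t}$ by
\[
0\to V_{\nu_{t-1}}\otimes\OO(-1)\to V_{p_{t-1}}\otimes\OO\to\cU_t\to0 .
\]
It has rank $p_t$ and determinant $\OO(\nu_{t-1}+1)$. It is
$0$-regular, and hence so are its exterior powers
(\cite[Section 1.8]{laz}).

The bundle $E_t=\OO(1)\boxtimes\cU_{t+1}$ on
$\PP^{p_t}\times\PP^{p_{t+1}}$ has a tautological section, whose zero
scheme is the projective subbundle of pairs of divisors
$D_t\ge D_{t+1}$. The zero scheme of the resulting section of
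$E=\bigoplus_{t<k}E_t$ on $\prod\PP^{p_t}$ is
\[
Y=\{D_1\ge\dots\ge D_k\}\simeq\prod_t\PP^{\nu_t}.
\]
Its codimension is the rank of $E$, so the Koszul complex resolves
$\OO_Y$. The map in the statement is the restriction to $Y$ of sections
of $\OO(b_1,\dots,b_k)$.

Twist the Koszul complex by this line bundle. Each term becomes a sum
of exterior tensor products. The factor on $\PP^{p_1}$ is $\OO(b_1-l)$
with $l\le p_2\le b_1$. For $t\ge2$ the factor on $\PP^{p_t}$ has the
form
\[
\textstyle(\bigwedge^i\cU_t^*)(b_t-l)=
(\bigwedge^{p_t-i}\cU_t)(b_t-l-\nu_{t-1}-1),\qquad l\le p_{t+1}.
\]
Since $b_t-l-\nu_{t-1}\ge n-p_{t-1}\ge0$, none of these factors has
higher cohomology. The twisted resolution thus stays exact on global
sections. So the restriction map is surjective, and its kernel is the
sum of the images of the spaces $H^0(E_t^*(b_1,\dots,b_k))$. The $t$-th
image consists of relations between the factors $t$ and $t+1$.
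\end{proof}

\begin{corollary}\label{Pquad}
The algebra $\cP$ has property $N_1$.
\end{corollary}
\begin{proof}
The indices occurring in degree one are the vectors
$(1^p,0^{n-p})$. An index $\lambda$ of degree $k$ is a sum of $k$ of
them in only one way, namely with $p=p_1,\dots,p_k$. The multiplication
map from the tensor product of these $k$ pieces to $\cP_{k,\lambda}$ is
the tensor product of two maps as in Lemma~\ref{flags}. One is in the
$y_i$, with all degrees $b$. The other is in the $x_i$, with all
degrees $a$ and with the order of variables and factors reversed. So
the multiplication is surjective, and its kernel is spanned by
quadratic relations.
\end{proof}

\subsection{The double diagonal}
The next lemma is the source of the linear bound.

\begin{lemma}\label{shift}
If $\alpha,\beta\ge m\ge1$, then $\pi^m_{\alpha,\beta}$ is surjective.
\end{lemma}
\begin{proof}
The image contains $(u(x)w(y))^{\otimes m}$ whenever
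$\deg u\le\alpha$ and $\deg w\le\beta$. Let $\Phi$ be a form of degree
$m$ on $W_{\alpha,\beta}$ vanishing on all these products $uw$. We must
show that $\Phi=0$.

Put $M=\alpha+\beta$ and $y=x+\epsilon$, so that $\epsilon^2=0$. Then
$W_{\alpha,\beta}$ is the space of $f(x)+\epsilon g(x)$ with
$\deg f\le M$ and $\deg g\le M-1$, whose top coefficients satisfy
$g_{M-1}=\beta f_M$. Indeed, the monomials $x^iy^j$ satisfy these
conditions and the dimensions agree. For $r,c\in\CC^M$ with
$\sum c_t=\beta$ we may therefore define
\[
G(r,c)=\Phi\Bigl(\prod_{t=1}^M(x-r_t+c_t\epsilon)\Bigr).
\]
Expanding $g/f$ in partial fractions shows that every element of
$W_{\alpha,\beta}$ with $f$ monic and square free of degree $M$ is such
a product. So it is enough to prove $G=0$. Note that $G$ has degree at
most $m$ in each $r_t$, and total degree at most $m$ in $c$.

We claim that $G(\,\cdot\,,c)=0$ for all $c\in C(M,\beta)$, and argue
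by descending induction on the number of nonzero entries of $c$. If all
entries are $0$ or $1$, the product has the form $u(x)w(y)$ and the
claim holds. Otherwise we may assume $c_1\ge2$. Then $c$ has at most
$\beta-1$ nonzero entries, so $c_t=0$ for at least $\alpha+1$ indices
$t$. For each of them the identity
\[
(x-r_1+c_1\epsilon)(x-r_1)=(x-r_1+(c_1-1)\epsilon)(x-r_1+\epsilon)
\]
shows that $G(r,c)=G(r,c')$ on the hyperplane $r_1=r_t$, where
$c'\in C(M,\beta)$ has one more nonzero entry than $c$. By induction
$G(\,\cdot\,,c)$ is divisible by $\alpha+1>m$ distinct factors
$r_1-r_t$. It is therefore zero, which proves the claim. Since
$m\le\beta$, Lemma~\ref{simplex} gives $G=0$.
\end{proof}

The kernels $I^m_{\alpha,\beta}$ of the maps $\pi^m_{\alpha,\beta}$
form an ideal in the bihomogeneous coordinate ring of
$\PP^m\times\PP^m$.

\begin{lemma}\label{ideal}
If $m\ge1$ and $\alpha,\beta\ge m+1$, then $I^m_{\alpha,\beta}$ is
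spanned by multiples of elements of $I^m_{m+1,m+1}$.
\end{lemma}
\begin{proof}
Let $\phi\colon F^m\to\PP^m\times\PP^m$ be the finite morphism
recording the divisors $\sum x_i$ and $\sum y_i$, and put
$\mathcal{C}=(\phi_*\OO_{F^m})^{\fS_m}$. For $\alpha,\beta\ge1$ we have
$H^1(F,\OO_F(\alpha,\beta))=0$. By the K\"unneth formula
$\mathcal{C}(\alpha,\beta)$ then has no higher cohomology, and its
space of sections is $(W_{\alpha,\beta}^{\otimes m})^{\fS_m}$.

By Lemma~\ref{shift} the map $\OO\to\mathcal{C}$ is surjective on
sections in all bidegrees $\alpha,\beta\ge m$. Hence it is a surjection
of sheaves, and its kernel $\mathcal{I}$ has
$H^1(\mathcal{I}(\alpha,\beta))=0$ in these bidegrees. Together with
the vanishing for $\mathcal{C}$ this gives
\[
H^i(\mathcal{I}(\alpha-i,\beta))=0\qquad
\text{for } 1\le i\le m \text{ and }\alpha,\beta\ge m+1 .
\]
Tensor the exact Koszul complex on the coordinates of the first
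$\PP^m$ with $\mathcal{I}(\alpha+1,\beta)$. The displayed vanishing
shows that
$\Lambda(m,1)\otimes I^m_{\alpha,\beta}\to I^m_{\alpha+1,\beta}$ is
surjective. The same argument applies to the second factor.
\end{proof}

\subsection{Generators and relations of $R^{(n)}$}

\begin{proposition}\label{carpetprop}
The algebra $R(a,b)^{(n)}$ has property $N_0$ if $a,b\ge n$, and
property $N_1$ if $a,b\ge n+1$.
\end{proposition}
\begin{proof}
It suffices to prove this for $\cG$. By Lemma~\ref{shift} the map
$\cP\to\cG$ is surjective, so $N_0$ follows from
Corollary~\ref{Pquad}. Now let $a,b\ge n+1$. By the same corollary it
remains to show that the kernel of $\cP\to\cG$ is generated in degree
two.

The kernel of a tensor product of surjections is the sum of the kernels
on the individual factors. By Lemma~\ref{ideal}, the kernel in
$\cP_{k,\lambda}$ is therefore spanned by products $hu$ of the
following kind. There is a block $j$ with $0<j<k$ and $m=\nu_j\ge1$.
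The factor $h$ lies in $I^m_{m+1,m+1}$ and is written in the variables
of that block. The factor $u$ lies in the space defined like
$\cP_{k,\lambda}$, but with both degree bounds on block $j$ lowered by
$m+1$.

Apply Lemma~\ref{flags} to the $y_i$ with degrees $b_t$, and to the
$x_i$, in reverse order, with degrees $a_t$, where
\[
b_j=b-m-1,\quad b_{j+1}=b+m+1,\qquad a_j=a+m+1,\quad a_{j+1}=a-m-1,
\]
and $(a_t,b_t)=(a,b)$ for all other $t$. The hypothesis on the two
lowered degrees is that they are at least $n-m$, and this holds. We
find that $u$ is a sum of products $u_1\cdots u_k$ with
\[
u_t\in\Lambda(n-p_t,a_t)\otimes\Lambda(p_t,b_t),
\]
in the variables $x_i$ with $i>p_t$ and $y_i$ with $i\le p_t$.

For $t\ne j,j+1$ the factor $u_t$ is an element of $\cP$ of degree one.
The polynomial $hu_ju_{j+1}$ has bidegree in $(x_i,y_i)$ at most
$(0,2b)$ for $i\le p_{j+1}$, at most $(a,b)$ on block $j$, and at most
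$(2a,0)$ for $i>p_j$. It is symmetric in the $x_i$, and in the $y_i$,
on each of these three intervals. It is thus an element of $\cP$ of
degree two, and it maps to zero in $\cG$ because $h$ vanishes modulo
the $(x_i-y_i)^2$.
\end{proof}

\section{The singular Kummer variety}\label{kumsec}

We now study the ring \eqref{ringKum} as $A$ degenerates to an elliptic
translation scroll. For the equations of $A$ itself this degeneration
is used in \cite{grp}. The expansion below follows Looijenga's
treatment of invariant theta functions for an elliptic curve
\cite{loo}, with coefficients that are again theta functions.

\subsection{Fourier expansions}
Let $A$ be the quotient of $\CC^2$ by the lattice spanned by $(1,0)$,
$(0,1)$, $(\omega,\tau)$ and $(d\tau,\sigma)$, where
$\operatorname{Im}\omega\cdot\operatorname{Im}\sigma>
d(\operatorname{Im}\tau)^2$. It has an ample line bundle $L$ of type
$(1,d)$, whose sections are the $\ZZ^2$-periodic entire functions with
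\[
f(w+\omega,z+\tau)=\ee(-\omega/2-w)f(w,z),\quad
f(w+d\tau,z+\sigma)=\ee(-d(\sigma/2+z))f(w,z).
\]

Put $N=n+1$ and $\fh=\{z\in\CC^N:\sum z_i=0\}$. Let $Q=\ZZ^N\cap\fh$
be the root lattice and $P$ its dual, which is the orthogonal
projection of $\ZZ^N$ to $\fh$. Then $Z=A\otimes Q$. The elements of
degree $k$ in \eqref{ringKum} are the $\fS_N$-invariant,
$Q\times Q$-periodic entire functions on $\fh\times\fh$ such that, for
all $\alpha\in Q$,
\begin{align*}
f(w+\omega\alpha,z+\tau\alpha)&=
\ee\bigl(-k(\omega|\alpha|^2/2+\alpha\cdot w)\bigr)f(w,z),\\
f(w+d\tau\alpha,z+\sigma\alpha)&=
\ee\bigl(-kd(\sigma|\alpha|^2/2+\alpha\cdot z)\bigr)f(w,z).
\end{align*}
Let $\Theta_M$ be the space of $Q$-periodic entire functions on $\fh$
with $g(z+\sigma\alpha)=\ee(-M(\sigma|\alpha|^2/2+\alpha\cdot z))g(z)$
for $\alpha\in Q$. Comparing Fourier coefficients in $w$, we find that
for $k\ge1$ the functions $f$ are the series
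\begin{equation}\label{fourier}
f(w,z)=\sum_{\mu\in P}
\ee\Bigl(\mu\cdot w+\frac{\omega|\mu|^2}{2k}\Bigr)f_\mu(z),
\qquad f_\mu(z)=g_\mu(z+\tau\mu/k),
\end{equation}
where $g_\mu\in\Theta_{kd}$, $g_{\mu+k\alpha}=g_\mu$ for $\alpha\in Q$,
and $g_{s\mu}(sz)=g_\mu(z)$ for $s\in\fS_N$.

We use some standard facts on the affine Weyl group
$\widetilde W=Q\rtimes\fS_N$, see \cite{bou}. The alcove
\[
\fa=\{x\in Q\otimes\mathbb{R}:x_1\ge\dots\ge x_N\ge x_1-1\}
\]
meets each orbit exactly once. Its vertices $\varpi_0=0,\varpi_1,\dots,
\varpi_n$ are the projections of the vectors $(1^i,0^{N-i})$, and
$P\cap k\fa$ is the set of sums of $k$ vertices. For $\mu\in P$ put
\[
B_{k,\mu}=\{g(z+\tau\mu/k):g\in\Theta_{kd},\
g\circ s=g\text{ whenever }s\mu-\mu\in kQ\}.
\]
The coefficients $f_\mu$ give an isomorphism
\begin{equation}\label{coords}
H^0(K_n(A),H_0^k)\simeq\bigoplus_{\mu\in P\cap k\fa}B_{k,\mu}.
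\end{equation}
The right hand side does not depend on $\omega$. The multiplication of
sections, which we denote by $*_\omega$ in these coordinates, depends
holomorphically on $\omega$.

\subsection{The limit of the multiplication}
For $\mu,\varpi\in P$ put
\[
E(\mu,\varpi)=\frac{|\mu|^2}{2k}+\frac{|\varpi|^2}{2}
-\frac{|\mu+\varpi|^2}{2(k+1)}
=\frac{k}{2(k+1)}\,\bigl|\mu/k-\varpi\bigr|^2 .
\]

\begin{lemma}\label{limit}
Let $\mu\in P\cap k\fa$, let $\varpi$ be a vertex of $\fa$, and let
$\varphi\in B_{k,\mu}$ and $\psi\in B_{1,\varpi}$. As
$\operatorname{Im}\omega\to\infty$, the element
$\ee(-\omega E(\mu,\varpi))\,\varphi*_\omega\psi$ converges to the
ordinary product $\varphi\psi\in B_{k+1,\mu+\varpi}$.
\end{lemma}
\begin{proof}
Let $f,f'$ be the series \eqref{fourier} belonging to $\varphi,\psi$.
The component of $\varphi*_\omega\psi$ at $\nu\in P\cap(k+1)\fa$ is
\[
\sum_{\mu'+\varpi'=\nu}\ee\bigl(\omega E(\mu',\varpi')\bigr)
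f_{\mu'}(z)f'_{\varpi'}(z),
\]
where $\mu'/k$ lies in the $\widetilde W$-orbit of $\mu/k$ and
$\varpi'$ in that of $\varpi$.

Take a pair of points, one from each orbit, at minimal distance. No
reflection hyperplane separates them strictly, since reflecting one
point would bring it closer to the other. So they lie in a common
closed alcove, and the pair is $(\gamma(\mu/k),\gamma\varpi)$ for some
$\gamma\in\widetilde W$. For this pair $(\mu'+\varpi')/(k+1)$ is the
image under $\gamma$ of the point $x=(\mu+\varpi)/(k+1)$ of $\fa$. It
lies in $\fa$ only if $\gamma$ fixes $x$. In that case $\gamma$ is a
product of reflections in walls of $\fa$ through $x$, and these walls
contain both $\mu/k$ and $\varpi$.

It follows that all terms, in all components, have
$E(\mu',\varpi')>E(\mu,\varpi)$, except the one with
$(\mu',\varpi')=(\mu,\varpi)$. For fixed $z$ and $\nu$, the
coefficients $f_{\mu'}(z)f'_{\varpi'}(z)$ are
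$O(\exp(C|\varpi'|^2))$ with $C$ independent of $\omega$, while $E$
grows quadratically in $|\varpi'|$. Dominated convergence finishes the
proof.
\end{proof}

\subsection{A spanning set for $B_{k+1,\nu}$}\label{spanning}
Fix $k\ge1$, put $M=(k+1)d$, and let
\begin{equation}\label{nu}
\nu=\varpi_{i_0}+\dots+\varpi_{i_k},\qquad
0=i_0\le i_1\le\dots\le i_k<i_{k+1}=N .
\end{equation}
Put $J_j=\{i:i_j<i\le i_{j+1}\}$ for $0\le j\le k$. Some of these
intervals may be empty, and $|J_0|\le n$. Up to a common constant, the
coordinates of $\nu$ equal $-j$ on $J_j$. They differ by at most $k$,
so $s\nu-\nu\in(k+1)Q$ only if $s\nu=\nu$, that is, only if $s$
preserves every $J_j$.

Call a complex matrix $r=(r_{jt})$, $0\le j\le k$, $1\le t\le M$,
\emph{admissible} if $\sum_tr_{jt}+jd\tau$ is independent of $j$, and
put
\[
\theta_r(z)=\prod_{j=0}^k\,\prod_{i\in J_j}\,\prod_{t=1}^M
\theta(z_i+r_{jt}),\qquad z\in\fh .
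\]

\begin{lemma}\label{span}
The functions $\theta_r$ with $r$ admissible lie in $B_{k+1,\nu}$ and
span it.
\end{lemma}
\begin{proof}
If $s_1,\dots,s_N$ lie in the same space $T_M(\rho)$, then
$\prod s_i(z_i)$ lies in $\Theta_M$. We first check that these
products span $\Theta_M$ as $\rho$ varies. For $m\in\ZZ$ let
\[
\vartheta_m(x)=\sum_{l\equiv m\ (M)}\ee(\sigma l^2/2M+lx)\in T_M(0).
\]
Let $(m_1,\dots,m_N)\in\ZZ^N$ have projection $\bar m\in P$. In the
Fourier expansion of $\prod_i\vartheta_{m_i}(z_i+y)$ with respect to
$y$, the coefficient of $\ee(y\sum m_i)$ is a nonzero multiple of
\[
\sum_{\beta\in\bar m+MQ}\ee(\sigma|\beta|^2/2M+\beta\cdot z).
\]
These series, for $\bar m\in P/MQ$, are the standard basis of
$\Theta_M$.

Now substitute $z+\tau\nu/(k+1)$ for $z$. This turns the products above
into the products with $s_i\in T_M(\rho-jd\tau)$ for $i\in J_j$, again
with arbitrary $\rho$. Their averages over the permutations preserving
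the $J_j$ span $B_{k+1,\nu}$. Since symmetric tensors are spanned by
powers, we may take the $s_i$ to be equal within each $J_j$. By
Section~\ref{theta} the resulting functions are the multiples of the
$\theta_r$.
\end{proof}

We also need an elliptic version of Lemma~\ref{simplex}. For
$v\in\CC^M$ write $s_v(x)=\prod_t\theta(x+v_t)$.

\begin{lemma}\label{ellsimplex}
For $\tau$ outside a countable set, the following holds for all $v$ in
a dense open subset of $\CC^M$. No nonzero form of degree at most $d$
on $T_M(\sum v_t+d\tau)$ vanishes at all the points $s_{v+\tau c}$,
$c\in C(M,d)$.
\end{lemma}
\begin{proof}
Multiplying by a power of a linear form, we may assume that the degree
is $d$. The number of points is then the dimension of the space of
forms. So the assertion is the nonvanishing of a determinant
$D(v,\tau)$, which is an entire function if we use the basis
$\vartheta_m(x+\rho/M)$ of $T_M(\rho)$. It suffices to find one $v$
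for which $D(v,\,\cdot\,)$ is not identically zero.

Choose the $v_t$ distinct modulo $\ZZ+\ZZ\sigma$. Translation of $x$ by
$-d\tau/M$ takes our points to the points $s_{v+\tau c'}$ of the fixed
space $T=T_M(\sum v_t)$, where $c'_t=c_t-d/M$. The map
$u\mapsto[s_{v+u}]$ from the hyperplane $\sum u_t=0$ to $\PP(T)$ is a
local isomorphism at $0$, because $s_v$ has simple zeros. Take an
affine chart of $\PP(T)$ centered at $[s_v]$ and rescale it by
$1/\tau$. As $\tau\to0$, the points converge to the images of the $c'$
under a linear isomorphism. By Lemma~\ref{simplex} these lie on no
hypersurface of degree $d$. Hence $D(v,\tau)\ne0$ for small
$\tau\ne0$.
\end{proof}

From now on $\tau$ is chosen outside these countable sets for all $k$.

\subsection{Generation in degree one}

\begin{proposition}\label{products}
Let $d\ge n$ and $k\ge1$. Every $\nu\in P\cap(k+1)\fa$ can be written
as $\mu+\varpi$, with $\mu\in P\cap k\fa$ and $\varpi$ a vertex of
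$\fa$, so that $B_{k,\mu}\otimes B_{1,\varpi}\to B_{k+1,\nu}$ is
surjective.
\end{proposition}
\begin{proof}
For $s\in\fS_N$ and $\xi\in P$, the substitution
$z\mapsto s^{-1}(z+\tau\xi)$ takes $B_{l,\mu}$ to $B_{l,s\mu+l\xi}$ for
all $l$ and $\mu$. The maps $x\mapsto sx+\xi$ that preserve $\fa$
permute its vertices transitively. We may therefore assume that $\nu$
has the form \eqref{nu}. Put $\varpi=\varpi_{i_1}$ and
$\mu=\nu-\varpi$.

Let $\ell$ be a linear form on $B_{k+1,\nu}$ that vanishes on
$B_{k,\mu}\cdot B_{1,\varpi}$, and put $G(r)=\ell(\theta_r)$ for
admissible $r$. By Lemma~\ref{span} it suffices to prove $G=0$. The
holomorphic function $G$ has three properties.
\begin{enumerate}
\item[(a)] It is unchanged when the entries of one row are permuted.
\item[(b)] If $y$ is added to all entries of column $t$, the matrix
stays admissible. As a function of $y$, the value of $G$ lies in
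$T_N(\sum_j|J_j|\,r_{jt})$.
\item[(c)] If rows $1,\dots,k$ are fixed, $G$ is a form of degree
$|J_0|\le d$ in $\prod_t\theta(x+r_{0t})$.
\end{enumerate}
Here (a) and (c) are clear from the definition of $\theta_r$. Property
(b) holds for $\theta_r(z)$ at each $z$, with the same multiplier,
because $\sum z_i=0$.

For $c\in C(M,d)$ let $\mathcal{A}(c)$ be the affine space of
admissible matrices with $r_{0t}=r_{1t}+c_t\tau$ for all $t$.

\emph{Step 1: $G$ vanishes on $\mathcal{A}(c)$ for $c=(1^d,0^{kd})$.}
Let $\Omega=\{2,\dots,k\}\times\{1,\dots,d\}$. For
$\Sigma\subseteq\Omega$ let $\mathcal{A}_\Sigma\subseteq\mathcal{A}(c)$
be defined by $r_{jt}=r_{1t}$ for $(j,t)\in\Omega\setminus\Sigma$. We
prove by induction on $\Sigma$ that $G$ vanishes on
$\mathcal{A}_\Sigma$.

If $r\in\mathcal{A}_\emptyset$, the first $d$ columns have the form
$(y_t+\tau,y_t,\dots,y_t)$. They contribute to $\theta_r$ a factor in
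$B_{1,\varpi}$, since $\varpi$ is the projection of the indicator
vector of $J_0$. In the other $kd$ columns rows $0$ and $1$ agree, and
the sum of row $j$ is a constant minus $\max(j,1)d\tau$. The
coordinates of $\mu$ on $J_j$ are a constant minus $\max(j,1)$, so
these columns contribute a factor in $B_{k,\mu}$. Thus $G(r)=0$. If
$k=1$ this completes the step.

Let $k\ge2$, suppose that $G$ vanishes on $\mathcal{A}_\Sigma$, and let
$(j,t)\in\Omega\setminus\Sigma$. Take a general
$r\in\mathcal{A}_{\Sigma\cup\{(j,t)\}}$ and add $y$ to column $t$. If
$y=r_{ju}-r_{1t}$ for some $u>d$, then exchanging the entries $(j,t)$
and $(j,u)$ gives a matrix in $\mathcal{A}_\Sigma$. By (a) these $kd$
values of $y$ are zeros of $G$, and they are distinct modulo
$\ZZ+\ZZ\sigma$. Since $kd\ge2n>N$, property (b) gives $G(r)=0$.

\emph{Step 2: $G$ vanishes on $\mathcal{A}(c)$ for all $c\in C(M,d)$.}
We use descending induction on the number of nonzero entries of $c$. If
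all entries are $0$ or $1$, permute the columns and apply Step~1.
Otherwise we may assume $c_1\ge2$. Then $c_u=0$ for at least
$kd+1\ge N$ indices $u$, and we choose $N$ of them.

Take $r\in\mathcal{A}(c)$ and add $y$ to column $1$. For
$y=r_{1u}-r_{11}-\tau$, the submatrix in rows $0,1$ and columns $1,u$
is
\[
\begin{pmatrix}r_{1u}+(c_1-1)\tau&r_{1u}\\ r_{1u}-\tau&r_{1u}
\end{pmatrix}.
\]
Exchanging its two upper entries gives a matrix in $\mathcal{A}(c')$,
where $c'$ is obtained from $c$ by replacing $(c_1,c_u)$ with
$(1,c_1-1)$. By induction this value of $y$ is a zero of $G$.

We have found $N$ zeros of the function in (b). They can be moved
independently by adding constants to the columns $u$. If the function
is not identically zero, however, the sum of its $N$ zeros is
determined by column $1$ alone. For general $r$ it must therefore
vanish identically, and $G(r)=0$.

\emph{Step 3.} Fix rows $1,\dots,k$ of an admissible matrix, with row
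$1$ equal to a vector $v$ as in Lemma~\ref{ellsimplex}. By Step~2 the
form in (c) vanishes at $s_{v+\tau c}$ for all $c\in C(M,d)$, so it is
zero. Thus $G$ vanishes on a dense set of admissible matrices, and
$G=0$.
\end{proof}

\begin{corollary}\label{kumcor}
If $d\ge n$, there is a $(1,d)$-polarized abelian surface $A$ for which
$R(K_n(A),H_0)$ has property $N_0$.
\end{corollary}
\begin{proof}
Fix $k\ge1$. By Proposition~\ref{products}, the space \eqref{coords} in
degree $k+1$ has a basis of products $\varphi\psi$ as in
Lemma~\ref{limit}. By that lemma the corresponding elements
$\varphi*_\omega\psi$ form a basis when $\operatorname{Im}\omega$ is
large. Their determinant is holomorphic in $\omega$, so they form a
basis for all $\omega$ outside a discrete set. Choose $\omega$ outside
these sets for all $k$.
\end{proof}

\section{Deformations}\label{defsec}

We first smooth the carpet, and then deform the hyperk\"ahler manifold
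so that $H_0$ becomes ample. Throughout, $p$ is $0$ or $1$.

\begin{lemma}\label{K3lemma}
If $d\ge2n+2p$, there is a primitively polarized $K3$ surface $(S,L)$
of degree $2d$ for which $R(S,L)^{(n)}$ has property $N_p$.
\end{lemma}
\begin{proof}
Put $a=\lceil d/2\rceil$ and $b=\lfloor d/2\rfloor$, and take a
smoothing of $X(a,b)$ over a smooth affine curve, as in
Theorem~\ref{smoothing}. The graded pieces of the homogeneous
coordinate ring of the family are torsion free, so they are vector
bundles on the curve. The piece of degree $k\ge1$ has rank at most
$dk^2+2$, by Riemann--Roch on the smooth fibers. Its special fiber
surjects onto $R(a,b)_k$, which has this dimension. Hence the special
fiber of the ring is $R(a,b)$, and a very general fiber is the full
section ring $R(S,L)$ of a smooth member. Taking symmetric tensors
gives a family of algebras with special fiber $R(a,b)^{(n)}$. Now apply
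Proposition~\ref{carpetprop} and Section~\ref{np}.
\end{proof}

\begin{lemma}\label{deform}
Let $X_0$ be a projective manifold of $K3^{[n]}$ or $\mathrm{Kum}_n$
type, and let $H_0$ be a nef and big line bundle of square $2d$ and
divisibility one. If $R(X_0,H_0)$ has property $N_p$, then so does
$R(X,H)$ for a general polarized manifold of the same type, square and
divisibility.
\end{lemma}
\begin{proof}
The deformations of the pair $(X_0,H_0)$ form a smooth hypersurface in
the Kuranishi space of $X_0$ (\cite{huy}). Let $(X_t,H_t)$ be the
family over a small polydisc in it. By Kawamata--Viehweg vanishing,
$H_0^k$ has no higher cohomology for $k\ge1$. For each $k$ the spaces
$H^0(X_t,H_t^k)$ therefore form a vector bundle outside a closed
analytic subset not containing $0$. By Section~\ref{np} and Baire's
theorem, $R(X_t,H_t)$ has $N_p$ for very general $t$.

For very general $t$ we also have $\Pic X_t=\ZZ H_t$. As $q(H_t)>0$,
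the manifold $X_t$ is projective (\cite{huy}). As $H_t$ has sections,
it is the ample generator. We have found one point of the moduli space
with property $N_p$. This property is Zariski open, and the moduli
space is irreducible.
\end{proof}

\begin{theorem}\label{mainK3}
Let $(X,H)$ be a general polarized hyperk\"ahler manifold of $K3^{[n]}$
type with divisibility one. If $q(H)\ge4n$, then $H$ is very ample and
projectively normal. If $q(H)\ge4n+4$, then the homogeneous ideal of
$X$ is generated by quadrics.
\end{theorem}
\begin{proof}
Combine \eqref{ringK3} with Lemmas~\ref{K3lemma} and~\ref{deform}.
\end{proof}

\begin{theorem}\label{mainKum}
Let $(X,H)$ be a general polarized hyperk\"ahler manifold of
$\mathrm{Kum}_n$ type with divisibility one. If $q(H)\ge2n$, then $H$
is very ample and projectively normal.
\end{theorem}
\begin{proof}
Combine Corollary~\ref{kumcor} with Lemma~\ref{deform}.
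\end{proof}

\section{Polarizations of small square}

A count of sections shows that the square has to grow linearly with the
dimension. No assumption on generality or divisibility is needed here.

\begin{proposition}\label{lowK3}
A polarization of square $2d\le n+1$ on a manifold of $K3^{[n]}$ type
is not projectively normal.
\end{proposition}
\begin{proof}
For $(n,d)=(2,1)$ we have $h^0(H^3)=66>56=\dim\Sym^3H^0(H)$. In the
other cases we show that $h^0(H^2)>\dim\Sym^2H^0(H)$. Fix $d$ and put
$h_n=\binom{d+n+1}{n}$ and $\rho_n=\binom{4d+n+1}{n}/h_n^2$. By
\eqref{rr} we must prove $\rho_n>\frac12+\frac1{2h_n}$.

The sequence $h_n$ increases, and
$\rho_n/\rho_{n-1}=n(4d+n+1)/(d+n+1)^2$ is at least $1$ when
$n(2d-1)\ge(d+1)^2$. It is thus enough to treat $n=3$ if $d=1$, and
$n=2d-1$ if $d\ge2$. In the first case the two dimensions are $56$ and
$55$. In the second, $h_n=\binom{3d}{d+1}$, and four terms of
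Vandermonde's identity give
\[
\binom{6d}{2d-1}\ge2\binom{3d}{d}\binom{3d}{d-1}
+2\binom{3d}{d+1}\binom{3d}{d-2}
=h_n^2\Bigl(\frac12+\frac1{2d(2d+1)}\Bigr).
\]
This suffices, since $h_n\ge\binom{3d}{2}>d(2d+1)$.
\end{proof}

\begin{proposition}
Let $0<\varepsilon<1$. For $n$ sufficiently large, a polarization of
square $2d\le(1-\varepsilon)n$ on a manifold of $\mathrm{Kum}_n$ type
is not projectively normal.
\end{proposition}
\begin{proof}
Put $\rho_n=\binom{4d+n}{n}/\binom{d+n}{n}^2$. By \eqref{rr},
projective normality implies $\rho_n\le n+1$. For $d=1,2$ this fails
for large $n$, as $\rho_n$ grows like $n^{2d}$. In general
$\rho_{2d}\ge1$ by Vandermonde's identity, and for $i>2d$
\[
\frac{\rho_i}{\rho_{i-1}}=1+\frac{2di-d^2}{(d+i)^2}
\ge1+\frac{2d}{3i}\ge\exp\Bigl(\frac d{2i}\Bigr).
\]
Hence $\log\rho_n\ge\frac d2\log\frac{n+1}{2d+1}$. The right hand side
is concave in $d$. For large $n$ it exceeds $\log(n+1)$ at $d=3$ and at
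$d=(1-\varepsilon)n/2$, and so also between these values.
\end{proof}

For fourfolds of $K3^{[2]}$ type the picture in divisibility one is
complete.

\begin{corollary}
A general polarized fourfold of $K3^{[2]}$ type with divisibility one
is projectively normal if and only if its square is at least $4$.
\end{corollary}
\begin{proof}
Square $2$ is excluded by Proposition~\ref{lowK3}. Squares $4$ and $6$
are projectively normal by \cite{rrs}, and Theorem~\ref{mainK3} covers
the rest.
\end{proof}

\end{document}
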